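\documentclass{amsart}

\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\field}{\mathbb{F}}
\newcommand{\gl}[1]{\mathrm{GL}_{#1}(\field_q)}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}(\field_q)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tor}{Tor}

\title[Invariants of $\mathrm{SL}_n(\mathbb{F}_q)$ on a vector and a covector]{Invariants of the finite special linear groups acting on a vector and a covector}
\author{Claude}
\date{Autonomous unpublished manuscript}

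\begin{document}
\begin{abstract}
We determine the ring of invariants of $\SL{n}$ acting on the sum of its defining representation and the dual, for all $n$ and $q$. We give a minimal set of $4n-1+(n-1)(q-2)$ generators, a set of defining relations, and a closed formula for the bigraded Hilbert series. We also show that, for every non-trivial power of the determinant, the module of semi-invariants of $\gl{n}$ is minimally generated by $n+1$ elements. Generators for the ring were previously known for $n=2$, by work of Chen, and for $q=2$, by work of Chen and Wehlau.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, the two fundamental theorems of invariant theory give generators and relations for a classical group acting on any number of vectors and covectors. For the finite classical groups in their defining characteristic, most of what has been published concerns a single vector. Dickson~\cite{dickson} treated the general and special linear groups, Carlisle and Kropholler the symplectic groups (see \cite[\S 8.3]{benson}), and Chu and Jow~\cite{chu+jow} the unitary groups. Campbell, Shank and Wehlau \cite{csw-plus,csw-even} have added two families of orthogonal groups. In each case the number of generators is bounded independently of the order $q$ of the field. It is conjectured in \cite{csw-even} that, for a defining representation, two elements always suffice over the Steenrod algebra.

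With more than one vector the problem is much harder. The invariant fields are understood, see \cite{chen+wehlau-fields} and \cite{han+zhang}. For arbitrarily many vectors, generators of the ring are known for $\mathrm{SL}_2(\field_p)$ and its Sylow $p$-subgroup, see \cite{richman}, \cite{campbell+hughes} and \cite{csw-vector}. In arbitrary rank, the first case to be studied was that of one vector and one covector. Bonnaf\'e and Kemper~\cite{bonnafe+kemper} showed that the invariants of the unitriangular and triangular groups form complete intersections. They conjectured a generating set for $\gl{n}$, and observed that the corresponding list is too small for $\mathrm{SL}_2(\field_3)$. Chen and Wehlau~\cite{chen+wehlau} proved the conjecture for $\gl{n}$. Chen found the missing generators for $\SL{2}$ in \cite{chen}, and the relations for $\gl{2}$ in \cite{chen-relations}. As far as we know, no generating set has been given for $\SL{n}$ with $n>2$ and $q>2$.

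In this paper we prove both fundamental theorems for $\SL{n}$ acting on a vector and a covector. The group preserves the split quadratic form $\xi_0=\sum x_jy_j$ and its Frobenius twists $\xi_k$. It also fixes the Dickson invariants in each set of variables. For $0<i<n$ and $0<s<q-1$ we construct a further invariant $h_{i,s}$, as a sum over the $i$-dimensional subspaces of $\field_q^n$. We show that the $h_{i,s}$, the $2n$ Dickson invariants and the $\xi_k$ with $|k|<n$ form a minimal generating set. We describe the relations among these generators and compute the bigraded Hilbert series.

The ring is the direct sum of the modules of semi-invariants of $\gl{n}$, and we show that each non-trivial summand is minimally generated by $n+1$ elements. The corresponding result for the symmetric group in characteristic zero is Haiman's theorem \cite{haiman} that the number of generators of the diagonal alternants is a Catalan number. We obtain two further consequences. First, our ring needs at least $(n-1)(q-2)$ generators even over the Steenrod algebra, although it is Gorenstein. Second, for $q$ odd the invariants of $G_2(q)$ in dimension seven need at least $2q+8$ generators. Thus the bounds that hold for the classical groups, independently of $q$, fail for the first exceptional family. We do not settle the case of arbitrarily many vectors, nor the conjecture of \cite{csw-even}, which concerns defining representations.

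As in \cite{csw-vector} and \cite{chen+wehlau}, we start from a Sylow $p$-subgroup and use the relative transfer. The main new point is that a semi-invariant lies in the submodule generated by the $\xi_k$ exactly when it vanishes on $n+1$ specified coordinate subspaces, and that the same subspaces detect all of the higher Koszul homology. On each subspace the computation reduces to Dickson's theorem.

Section~\ref{sec: preliminaries} fixes notation and collects the general tools. Section~\ref{sec: dicksons} describes the restrictions of the Dickson invariants to the coordinate subspaces. In Section~\ref{sec: unipotent} we put the theorem of Bonnaf\'e and Kemper into the form we need and derive the vanishing criterion. The invariants $h_{i,s}$ are constructed in Section~\ref{sec: semi} and illustrated for $n=3$ in Section~\ref{sec: dim3}. Section~\ref{sec: relations} computes the Koszul homology and the relations. The main theorem (Theorem~\ref{main_theorem}) and its consequences are proved in Section~\ref{sec: main}.

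\section{Preliminaries}\label{sec: preliminaries}

Let $q$ be a power of the prime $p$, let $n\geq 2$ and put $G:=\gl{n}$. Consider the polynomial algebra
$$S:=\field_q[x_1,\ldots,x_n,y_1,\ldots,y_n],$$
bigraded by degree in $x$ and degree in $y$. Regarding $x$ and $y$ as column vectors, $G$ acts on the right by $(F\gamma)(x,y)=F(\gamma x,\gamma^{-T}y)$. Define
$$M_s:=\{F\in S\mid F\gamma=\det(\gamma)^sF \text{ for all }\gamma\in G\}.$$
Since $G/\SL{n}$ is cyclic of order $q-1$,
$$R:=S^{\SL{n}}=M_1\oplus M_2\oplus\cdots\oplus M_{q-1},\qquad M_{q-1}=S^G.$$
Unless stated otherwise, $1\leq s\leq q-1$.

Let $U$ denote the group of lower unitriangular matrices, a Sylow $p$-subgroup of $G$. The twisted relative transfer
$$\pi_s:S^U\to M_s,\qquad \pi_s(F):=\frac{1}{[G:U]}\sum_{U\gamma\in U\backslash G}\det(\gamma)^{-s}F\gamma,$$
is $S^G$-linear and is the identity on $M_s$.

For $k\geq 0$, the polynomials
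$$\xi_k:=\sum_{j=1}^n x_j^{q^k}y_j\quad\text{and}\quad \xi_{-k}:=\sum_{j=1}^n x_jy_j^{q^k}$$
lie in $S^G$. Let $Q$ be a polynomial algebra over $\field_q$ on $2n+1$ variables, which we also call $\xi_{-n},\ldots,\xi_n$. Every $S^G$-module $M$ is a $Q$-module. We write $\xi M:=\sum_{|k|\leq n}\xi_kM$ and use
$$H(M):=\Tor^Q_*(\field_q,M)$$
to denote the homology of the Koszul complex of $\xi_{-n},\ldots,\xi_n$ on $M$. Thus $H_0(M)=M/\xi M$. If $M$ is a $Q$-algebra then $H(M)$ is a graded-commutative algebra. The inclusion $M_s\subset S^U$ and the map $\pi_s$ induce $H(S^G)$-linear maps, so we may regard $H(M_s)$ as a direct summand of $H(S^U)$.

If $T$ is a polynomial algebra over $Q$ and $I$ is an ideal of $T$, then
\begin{equation}\label{tor-one}
H_1(T/I)=(I\cap \xi T)/\xi I.
\end{equation}
The class $[r]$ of a relation $r=\sum c_k\xi_k\in I$ is represented by the Koszul cycle whose coefficients are the images of the $c_k$.

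We will need the following fact about quotients, see \cite[Chapitre X, Th\'eor\`eme 1]{raynaud}.

\begin{lemma}\label{etale}
Let a finite group $\Gamma$ act on a polynomial algebra $C$ over a field, and let $\mathfrak{P}$ be a prime ideal of $C$. If the subgroup $\Gamma'$ contains the inertia group of $\mathfrak{P}$, then $C^{\Gamma}\to C^{\Gamma'}$ is \'etale, and in particular flat, at $\mathfrak{P}\cap C^{\Gamma'}$.
\end{lemma}

For a linear action, the inertia group of the ideal of a subspace, or of a rational point, is its point-wise stabiliser. For a domain $A$, the field of fractions is denoted by $\FF(A)$.

The Steenrod operations $\PP^k$ are defined by requiring that $\sum_k\PP^kt^k$ be the algebra homomorphism $S\to S[t]$ taking each linear form $v$ to $v+v^qt$. They commute with the action of $G$ and with setting variables equal to zero.

\section{Dickson Invariants}\label{sec: dicksons}

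For $0\leq j\leq n$, define the $\field_q$-linear polynomials
$$\varphi_j(t):=\prod_{v\in\Span\{x_1,\ldots,x_j\}}(t+v)\quad\text{and}\quad
\psi_j(t):=\prod_{v\in\Span\{y_{j+1},\ldots,y_n\}}(t+v),$$
where spans are taken over $\field_q$. They are monic of degrees $q^j$ and $q^{n-j}$. The orbit products of $x_j$ and $y_j$ over $U$ are
$$f_j:=\varphi_{j-1}(x_j)\quad\text{and}\quad g_j:=\psi_j(y_j).$$
Put $a_j:=f_j^{q-1}$ and $b_j:=g_j^{q-1}$. Then $\varphi_0=\psi_n=t$ and
\begin{equation}\label{recursion}
\varphi_j=\varphi_{j-1}^q-a_j\varphi_{j-1},\qquad \psi_{j-1}=\psi_j^q-b_j\psi_j.
\end{equation}
The Dickson invariants $d_l$ and $d_l^*$, of degree $q^n-q^{n-l}$, are defined by
$$\varphi_n(t)=\sum_{l=0}^n(-1)^ld_lt^{q^{n-l}}\quad\text{and}\quad \psi_0(t)=\sum_{l=0}^n(-1)^ld_l^*t^{q^{n-l}}.$$
In particular $d_0=d_0^*=1$. Put $\Delta:=f_1\cdots f_n$ and $\Delta^*:=g_1\cdots g_n$.

We recall the following from \cite{dickson} and \cite{wilkerson}. The polynomial $\Delta$ is the product of one non-zero form from each line of $\Span\{x_1,\ldots,x_n\}$. It satisfies $\Delta\gamma=\det(\gamma)\Delta$ and $\Delta^{q-1}=d_n$. The rings
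$$\field_q[x]^U=\field_q[f_1,\ldots,f_n]\quad\text{and}\quad\field_q[x]^{\SL{n}}=\field_q[d_1,\ldots,d_{n-1},\Delta]$$
are polynomial algebras, and the $d_l$ are $G$-invariant. The same holds in the variables $y$, with $\Delta^*\gamma=\det(\gamma)^{-1}\Delta^*$.

For $D\subseteq\{1,\ldots,n\}$, let $L_D$ denote the coordinate subspace defined by $x_j=0$ for $j\notin D$ and $y_j=0$ for $j\in D$. A polynomial {\it vanishes} on $L_D$ if it becomes the zero polynomial under this substitution. Every $\xi_k$ vanishes on every $L_D$.

Whenever $i\in\{0,\ldots,n\}$ is given, we write
$$c:=n-i.$$
Let $L_i:=L_{\{c+1,\ldots,n\}}$ and let
$$\rho_i:S\to\field_q[x_{c+1},\ldots,x_n,y_1,\ldots,y_c]$$
denote restriction to $L_i$. The next lemma follows directly from the product formulae defining $\varphi_j$ and $\psi_j$.

\begin{lemma}\label{restriction}
The map $\rho_i$ takes $f_1,\ldots,f_c$ and $d_{i+1},\ldots,d_n$ to zero. It takes $f_{c+1},\ldots,f_n$ and $d_1,\ldots,d_i$ to the $q^c$-th powers of the orbit products and Dickson invariants in the variables $x_{c+1},\ldots,x_n$.

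Similarly, $\rho_i$ takes $g_{c+1},\ldots,g_n$ and $d^*_{c+1},\ldots,d^*_n$ to zero. It takes $g_1,\ldots,g_c$ and $d^*_1,\ldots,d^*_c$ to the $q^i$-th powers of the orbit products and Dickson invariants in the variables $y_1,\ldots,y_c$.
\end{lemma}

When working on $L_i$ we keep the same symbols for these non-zero images. Thus we have a finite extension of polynomial algebras
$$A_i:=\field_q[d_1,\ldots,d_i,d_1^*,\ldots,d_c^*]\ \subseteq\ B_i:=\field_q[f_{c+1},\ldots,f_n,g_1,\ldots,g_c].$$
Define elements of $S^U$ by
$$\Delta_i:=f_{c+1}\cdots f_n,\qquad \Delta_i^*:=g_1\cdots g_c,\qquad m_{i,s}:=\Delta_i^s(\Delta_i^*)^{q-1-s}.$$
In $B_i$ we have $d_i=\Delta_i^{q-1}$ and $d_c^*=(\Delta_i^*)^{q-1}$.

\section{Unipotent Invariants}\label{sec: unipotent}

For $\alpha=\sum_{k=0}^n\alpha_kt^{q^k}$ and $\beta=\sum_{l=0}^n\beta_lt^{q^l}$ with coefficients in a $Q$-algebra, define
$$\langle\alpha,\beta\rangle:=\sum_{k,l}\alpha_k\beta_l\,\xi_{k-l}^{q^{\min(k,l)}}.$$
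This pairing is bilinear, and $\langle\alpha^q,\beta^q\rangle=\langle\alpha,\beta\rangle^q$ whenever the left hand side is defined. When the coefficients lie in $S$,
\begin{equation}\label{pairing}
\langle\alpha,\beta\rangle=\sum_{j=1}^n\alpha(x_j)\beta(y_j).
\end{equation}

Let $T$ denote the polynomial algebra over $Q$ on $2n$ further variables, which we call $f_1,\ldots,f_n,g_1,\ldots,g_n$. Equation~\ref{recursion} allows us to regard $\varphi_j$ and $\psi_j$ as having coefficients in $T$. Let $I$ be the ideal of $T$ generated by
$$\sigma_j:=\langle\varphi_{j-1},\psi_j\rangle-f_jg_j\quad(1\leq j\leq n)
\qquad\text{and}\qquad e_j:=\langle\varphi_j,\psi_j\rangle\quad(0\leq j\leq n).$$
By Equation~\ref{pairing}, the natural map $T\to S^U$ takes these elements to zero.

The following theorem is due to Bonnaf\'e and Kemper \cite{bonnafe+kemper}. Their presentation omits four redundant generators. Since we need the symmetric presentation given here, we repeat their argument.

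\begin{theorem}\label{bk}
The $\sigma_j$ and $e_j$ form a regular sequence in $T$, and $T/I\cong S^U$.
\end{theorem}
\begin{proof}
Modulo the $f_l$ and $g_l$, the element $\sigma_j$ is a power of $\xi_{2j-1-n}$ and $e_j$ is a power of $\xi_{2j-n}$. Each $\xi_k$ occurs exactly once in this way. Hence the sequence is regular, $T/I$ is Cohen-Macaulay of dimension $2n$, and the $f_l$ and $g_l$ form a homogeneous system of parameters for $T/I$.

Invert $\Delta$. The relation $e_n$ eliminates $\xi_n$. For $j=n,n-1,\ldots,1$ in turn, use $\sigma_j$ to eliminate $g_j$, and then use $e_{j-1}$ to eliminate $\xi_{j-1-n}$. The latter is possible because $\xi_{j-1-n}$ occurs linearly in $e_{j-1}$, with coefficient $\pm a_1\cdots a_{j-1}$. Therefore $(T/I)[\Delta^{-1}]$ is a localisation of the polynomial algebra on $f_1,\ldots,f_n,\xi_0,\ldots,\xi_{n-1}$. By symmetry, $T/I$ also becomes regular after inverting $\Delta^*$. The ideal generated by $\Delta$ and $\Delta^*$ has height two, so $T/I$ is normal by Serre's criterion. Since it is connected and graded, it is a domain.

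The map $T/I\to S^U$ is finite and both rings have dimension $2n$, so it is injective. The field generated by the $f_l$ and $g_l$ is the fixed field of $U\times U$ acting separately on $x$ and $y$. The stabiliser of $\xi_0$ in $U\times U$ is the diagonal. Hence $\FF(T/I)=\FF(S^U)$, and normality gives $T/I=S^U$.
\end{proof}

Setting the $\xi_k$ equal to zero gives
$$S^U/\xi S^U=B:=\field_q[f_1,\ldots,f_n,g_1,\ldots,g_n]/(f_1g_1,\ldots,f_ng_n).$$
The map $\rho_i$ induces the quotient map $B\to B_i$, whose kernel is generated by $f_1,\ldots,f_c,g_{c+1},\ldots,g_n$.

\begin{theorem}\label{vanishing}
An element $F\in M_s$ lies in $\xi M_s$ if and only if $\rho_i(F)=0$ for $i=0,\ldots,n$.
\end{theorem}
\begin{proof}
The condition is clearly necessary. Suppose that it holds. Every $L_D$ is the image of $L_{|D|}$ under a permutation matrix, so $F$ vanishes on every $L_D$.

Restriction to $L_D$ takes $f_j$ to zero for $j\notin D$ and $g_j$ to zero for $j\in D$. The restrictions of the remaining $n$ orbit products are algebraically independent. Indeed, $f_j$ is monic in $x_j$ and involves only $x_1,\ldots,x_j$, and similarly for $g_j$. Now $B$ has a basis consisting of the monomials divisible by no $f_jg_j$, and each of these is a monomial in the orbit products that survive on some $L_D$. Thus an element of $B$ which vanishes on every $L_D$ is zero.

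Hence $F=\sum\xi_kF_k$ with $F_k\in S^U$, and $F=\pi_s(F)=\sum\xi_k\pi_s(F_k)$.
\end{proof}

\section{Semi-invariants}\label{sec: semi}

We first bound the restrictions of a semi-invariant.

\begin{lemma}\label{upper}
We have $\rho_i(S^G)=A_i$ and, for $s<q-1$, $\rho_i(M_s)\subseteq m_{i,s}A_i$.
\end{lemma}
\begin{proof}
Let $F\in M_s$. By Theorem~\ref{bk} and Lemma~\ref{restriction},
$$\rho_i(F)\in B_i\subseteq\field_q[x_{c+1}^{q^c},\ldots,x_n^{q^c},y_1^{q^i},\ldots,y_c^{q^i}].$$
The block diagonal subgroup $\gl{c}\times\gl{i}$ preserves $L_i$, and it acts on the displayed powers exactly as it acts on the variables. By Dickson's theorem, the invariants of $\SL{c}\times\SL{i}$ in the displayed ring form a free $A_i$-module with basis $\Delta_i^k(\Delta_i^*)^l$ for $0\leq k,l<q-1$. (If $i=0$ or $c=0$, the corresponding factor is omitted.) The element $(\gamma_1,\gamma_2)$ multiplies this basis element by $\det(\gamma_2)^k\det(\gamma_1)^{-l}$, and it multiplies $\rho_i(F)$ by $\det(\gamma_1)^s\det(\gamma_2)^s$. Therefore only the term with $k\equiv s$ and $l\equiv -s$ modulo $q-1$ can occur. Finally, $\rho_i(S^G)$ contains the generators of $A_i$.
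\end{proof}

\begin{definition}\label{h-def}
For $0\leq i\leq n$, define $h_{i,s}:=\pi_s(m_{i,s})$ if $s<q-1$, and $h_{i,q-1}:=d_i$.
\end{definition}

Thus $h_{n,s}=\Delta^s$ and $h_{0,s}=(\Delta^*)^{q-1-s}$. In all cases $h_{i,s}\in M_s$ has bidegree
\begin{equation}\label{bidegree}
\left(s\,\frac{q^n-q^{n-i}}{q-1},\ (q-1-s)\,\frac{q^n-q^i}{q-1}\right).
\end{equation}

\begin{lemma}\label{h-res}
We have $\rho_i(h_{i,s})=m_{i,s}$ and $\rho_j(h_{i,s})=0$ for $j<i$. If $s<q-1$, then $\rho_j(h_{i,s})=0$ for all $j\neq i$.
\end{lemma}
\begin{proof}
For $s=q-1$ this follows from Lemma~\ref{restriction}. Suppose $s<q-1$. Let $W_i$ denote the span of the last $i$ standard basis vectors of $\field_q^n$ and let $P_i$ denote its stabiliser in $G$. An element $\gamma\in P_i$ is block lower triangular, with diagonal blocks $\gamma_1$ and $\gamma_2$ of sizes $c$ and $i$. It multiplies $f_1\cdots f_c$ by $\det(\gamma_1)$ and $g_{c+1}\cdots g_n$ by $\det(\gamma_2)^{-1}$. Hence it multiplies $\Delta_i$ by $\det(\gamma_2)$ and $\Delta_i^*$ by $\det(\gamma_1)^{-1}$, so $m_{i,s}\gamma=\det(\gamma)^sm_{i,s}$. Since $[G:P_i]\equiv 1$ modulo $p$,
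\begin{equation}\label{h-sum}
h_{i,s}=\sum_{P_i\gamma\in P_i\backslash G}\det(\gamma)^{-s}\,m_{i,s}\gamma.
\end{equation}

The term $m_{i,s}\gamma$ vanishes on $L_j$ if and only if $m_{i,s}$ vanishes on $W\times W^{\perp}$, where $W=\gamma W_j$. Up to scalars, the linear factors of $\Delta_i$ are the forms in $\Span\{x_1,\ldots,x_n\}$ which are not zero on $W_i$. Therefore $\Delta_i$ vanishes on $W$ unless $W\supseteq W_i$. In the same way, $\Delta_i^*$ vanishes on $W^\perp$ unless $W^\perp\supseteq W_i^\perp$. Both $\Delta_i$ and $\Delta_i^*$ divide $m_{i,s}$, so a term survives only if $W=W_i$. This means that $j=i$ and $\gamma\in P_i$.
\end{proof}

\begin{theorem}\label{semi-thm}
(a) The products $h_{i,s}\mu$, where $0\leq i\leq n$ and $\mu$ is a monomial in $d_1,\ldots,d_i,d_1^*,\ldots,d_{n-i}^*$, form a basis for $M_s/\xi M_s$.\\
(b) For $s<q-1$, the $n+1$ elements $h_{0,s},\ldots,h_{n,s}$ minimally generate $M_s$ as an $S^G$-module.
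\end{theorem}
\begin{proof}
Let $N_i$ denote the set of $F\in M_s$ with $\rho_j(F)=0$ for all $j<i$. Then $N_0=M_s$ and, by Theorem~\ref{vanishing}, $N_{n+1}=\xi M_s$. The map $\rho_i$ embeds $N_i/N_{i+1}$ in $B_i$. By Lemma~\ref{h-res}, the products $h_{i,s}\mu$ lie in $N_i$ and map to a basis for $m_{i,s}A_i$. To prove (a) it is therefore enough to show that $\rho_i(N_i)\subseteq m_{i,s}A_i$.

If $s<q-1$ or $i=0$, this is Lemma~\ref{upper}. Suppose $s=q-1$, $i>0$ and $F\in N_i$. The hyperplane $x_{c+1}=0$ of $L_i$ lies in $L_{i-1}$, so $x_{c+1}$ divides $\rho_i(F)\in A_i$. The elements of $A_i$ divisible by $x_{c+1}$ form a prime ideal of height one containing $d_i$. Hence this ideal is $d_iA_i=m_{i,q-1}A_i$, which proves (a).

For $s<q-1$, the last assertion of Lemma~\ref{h-res} shows that the maps $\rho_i$ give an isomorphism of $S^G$-modules $M_s/\xi M_s\cong\bigoplus_i m_{i,s}A_i$. The summands are non-zero and cyclic, so (b) follows from the graded Nakayama lemma.
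\end{proof}

Define
$$\ZZ:=\{d_1,\ldots,d_{n-1},\Delta\}\cup\{d_1^*,\ldots,d_{n-1}^*,\Delta^*\}\cup\{h_{i,s}\mid 0<i<n,\ 0<s<q-1\}.$$
The {\it support} of $z\in\ZZ$ is the set of $j$ with $\rho_j(z)\neq0$. The supports of $d_l$, $d_l^*$, $\Delta$, $\Delta^*$ and $h_{i,s}$ are, respectively,
$$\{l,\ldots,n\},\quad\{0,\ldots,n-l\},\quad\{n\},\quad\{0\}\quad\text{and}\quad\{i\}.$$
We call a monomial in the elements of $\ZZ$ {\it standard} if the supports of its factors have a common point and it has degree at most one in the $h_{i,s}$. Since $d_n=\Delta^{q-1}$ and $d_n^*=(\Delta^*)^{q-1}$, the standard monomials are exactly the products in Theorem~\ref{semi-thm}(a), taken over all $s$.

\begin{cor}\label{generation}
The standard monomials form a basis for $R/\xi R$. The algebra $R$ is generated by $\ZZ\cup\{\xi_{1-n},\ldots,\xi_{n-1}\}$.
\end{cor}
\begin{proof}
The first statement is Theorem~\ref{semi-thm}(a). By induction on degree, $R$ is generated by $\ZZ\cup\{\xi_{-n},\ldots,\xi_n\}$. The relations $e_n$ and $e_0$ express $\xi_n$ and $\xi_{-n}$ in terms of the Dickson invariants and the other $\xi_k$.
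\end{proof}

\section{\texorpdfstring{$\SL{3}$}{Dimension 3}}\label{sec: dim3}

Take $n=3$. There are eleven evident invariants, namely $\xi_{-2},\ldots,\xi_2$, together with $d_1,d_2,\Delta$ and $d_1^*,d_2^*,\Delta^*$. For $0<s<q-1$, Equation~\ref{h-sum} gives two more. Each is a sum of $q^2+q+1$ terms, indexed by the points or the lines of the projective plane:
\begin{align*}
h_{1,s}&=\sum_{P_1\gamma}\det(\gamma)^{-s}\left(f_3^s(g_1g_2)^{q-1-s}\right)\gamma,\\
h_{2,s}&=\sum_{P_2\gamma}\det(\gamma)^{-s}\left((f_2f_3)^sg_1^{q-1-s}\right)\gamma.
\end{align*}
By Corollary~\ref{generation}, these $2q+7$ invariants generate $R$.

To see why the $h_{1,s}$ are needed, restrict to $L_1$, which has coordinates $x_3,y_1,y_2$. There
$$\Delta_1=x_3^{q^2}\quad\text{and}\quad\Delta_1^*=(y_1^qy_2-y_1y_2^q)^q.$$
The generators which survive are $d_1^*$ and
$$d_2^*,\ h_{1,1},\ \ldots,\ h_{1,q-2},\ d_1.$$
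The displayed generators restrict to the $q$ monomials of degree $q-1$ in $\Delta_1$ and $\Delta_1^*$. Thus $\rho_1(R)$ is a polynomial ring in one variable over the coordinate ring of a rational normal curve of degree $q-1$. The evident invariants account only for the first and last coordinates of this curve. The $h_{2,s}$ arise from $L_2$ in the same way.

\section{Relations}\label{sec: relations}

We now extend Theorem~\ref{semi-thm} from $H_0(M_s)$ to all of $H(M_s)$. By Theorem~\ref{bk}, the Koszul complex of the $\sigma_j$ and $e_j$ over $T$ is a differential graded algebra which resolves $S^U$ by free $Q$-modules. Setting the $\xi_k$ equal to zero takes $e_j$ to $0$ and $\sigma_j$ to $-f_jg_j$. The products $f_jg_j$ form a regular sequence. Therefore
$$H(S^U)=B\otimes\Lambda(\eps_0,\ldots,\eps_n),$$
an exterior algebra over $B$, where $\eps_j=[e_j]$ has bidegree $(q^j,q^{n-j})$. We extend $\rho_i$ to
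$$\rho_i:H(S^U)\to B_i\otimes\Lambda(\eps_0,\ldots,\eps_n).$$
Since $I/I^2$ is free over $T/I$ on the $\sigma_j$ and $e_j$, there is a $T$-linear map $\lambda:I\to H_1(S^U)$ with $\lambda(\sigma_j)=0$ and $\lambda(e_j)=\eps_j$. It vanishes on $I^2$, and $[r]=\lambda(r)$ for $r\in I\cap\xi T$.

For $0\leq k\leq n$, define
\begin{equation}\label{r-def}
\begin{aligned}
r_k&:=\langle\varphi_n,t^{q^k}\rangle=\sum_{l=0}^n(-1)^ld_l\,\xi_{n-l-k}^{q^{\min(n-l,k)}},\\
r_k^*&:=\langle t^{q^k},\psi_0\rangle=\sum_{l=0}^n(-1)^ld_l^*\,\xi_{k+l-n}^{q^{\min(n-l,k)}}.
\end{aligned}
\end{equation}
These are zero in $S$ by Equation~\ref{pairing}. Their coefficients are $G$-invariant, so $[r_k]$ and $[r_k^*]$ lie in $H_1(S^G)$. Note that $r_0=e_n$ and $r_0^*=e_0$.

\begin{lemma}\label{r-res}
For $c\leq l\leq n$, $\rho_i([r_{n-l}])=\pm a_{l+1}\cdots a_n\eps_l$. For $0\leq l\leq c$, $\rho_i([r_l^*])=\pm b_1\cdots b_l\eps_l$.
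\end{lemma}
\begin{proof}
Define $E_{k,l}:=\langle\varphi_k,\psi_l\rangle\in T$. By Equation~\ref{pairing} and Theorem~\ref{bk}, $E_{k,l}\in I$ for $k\geq l$. Suppose $k>l$. Expanding $\langle\varphi_{k-1}^q,\psi_{l+1}^q\rangle$ with Equation~\ref{recursion} gives
$$E_{k,l}+a_kE_{k-1,l}+b_{l+1}E_{k,l+1}=E_{k-1,l+1}^q-a_kb_{l+1}E_{k-1,l+1}.$$
Suppose also that $l\geq c$, so that $\rho_i(b_{l+1})=0$. If $k>l+1$, the right hand side lies in $I^2+b_{l+1}I$. If $k=l+1$, then $E_{k-1,k}=\sigma_k+f_kg_k$ and the right hand side is $\sigma_k^q-a_kb_k\sigma_k$. In both cases $\rho_i\lambda$ takes the right hand side to zero. Hence $\rho_i\lambda(E_{k,l})=-a_k\rho_i\lambda(E_{k-1,l})$. Since $E_{l,l}=e_l$,
$$\rho_i\lambda(E_{n,l})=\pm a_{l+1}\cdots a_n\eps_l.$$
Modulo $b_{l+1},\ldots,b_n$ we have $\psi_l\equiv t^{q^{n-l}}$. Therefore $E_{n,l}-r_{n-l}$ is a combination of the $r_k$ with coefficients in the ideal generated by $b_{l+1},\ldots,b_n$, and $\rho_i\lambda$ takes it to zero. This proves the first formula. The second follows by interchanging the roles of $x$ and $y$.
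\end{proof}

Fix $i$. Define monomials $w_l\in B_i$ and classes $\eta_l\in H_1(S^G)$ by
\begin{align*}
w_l&:=a_{l+1}\cdots a_n,&\eta_l&:=[r_{n-l}]&&\text{for }l>c,\\
w_l&:=b_1\cdots b_l,&\eta_l&:=[r_l^*]&&\text{for }l<c,
\end{align*}
and put $w_c:=1$. For $J\subseteq\{0,\ldots,n\}$, let $w_J$ and $\eps_J$ denote the products over $l\in J$. If $c\notin J$, define $\eta_J$ in the same way. Lemma~\ref{r-res} gives
\begin{equation}\label{eta-res}
\rho_i(\eta_J)=\pm w_J\eps_J,\qquad\rho_i([r_i])=\pm d_i\eps_c,\qquad\rho_i([r_c^*])=\pm d_c^*\eps_c.
\end{equation}
Observe that $w_J$ involves neither $f_{c+1}$ nor $g_c$.

\begin{lemma}\label{tor-upper}
Let $z\in H(M_s)$.\\
(a) If $\rho_i(z)=0$ for $i=0,\ldots,n$, then $z=0$.\\
(b) The coefficient of $\eps_J$ in $\rho_i(z)$ lies in $m_{i,s}w_JA_i$ if $s<q-1$, and in $w_JA_i$ if $s=q-1$.
\end{lemma}
\begin{proof}
Let $\mathfrak{p}_i\subset S^U$ and $\mathfrak{q}_i\subset S^G$ denote the kernels of $\rho_i$. By Theorem~\ref{vanishing}, $\xi S^G=\bigcap_i\mathfrak{q}_i$. Each $S^G/\mathfrak{q}_i=A_i$ has dimension $n$. Hence the localisation of $S^G/\xi S^G$ at $\mathfrak{q}_i$ is the field $\FF(A_i)$. Similarly, the localisation of $B$ at $\mathfrak{p}_i$ is $\FF(B_i)$.

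The point-wise stabiliser of $L_i$ in $G$ consists of the matrices in $P_i$ whose diagonal blocks are identity matrices. It is contained in $U$, so $(S^U)_{\mathfrak{p}_i}$ is flat over $S^G$ by Lemma~\ref{etale}. Write $h:=h_{i,s}$. Then $h^{q-1}\in S^G\setminus\mathfrak{q}_i$ and $h^{q-2}M_s\subseteq S^G$. Thus $(M_s)_{\mathfrak{q}_i}$ is free on $h$, which is a unit in $(S^U)_{\mathfrak{p}_i}$. Flat base change now gives
\begin{equation}\label{base-change}
H(M_s)_{\mathfrak{q}_i}\otimes_{\FF(A_i)}\FF(B_i)\cong H(S^U)_{\mathfrak{p}_i}=\FF(B_i)\otimes\Lambda(\eps_0,\ldots,\eps_n),
\end{equation}
the isomorphism being induced by $\rho_i$.

If $\rho_i(z)=0$ for all $i$, it follows that the annihilator of $z$ in $S^G$ lies in no $\mathfrak{q}_i$. By prime avoidance, $z$ is annihilated by some $F\in S^G$ which lies in no $\mathfrak{q}_i$. Such an $F$ vanishes on no $L_D$, so it is not a zero-divisor in $B$. Since $H(S^U)$ is a free $B$-module, $z=0$. This proves (a).

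By Equation~\ref{base-change}, $H(M_s)_{\mathfrak{q}_i}$ has dimension $2^{n+1}$ over $\FF(A_i)$. By Equation~\ref{eta-res}, the $2^{n+1}$ classes $h\eta_J$ and $h[r_i]\eta_J$ with $c\notin J$ are linearly independent, so they form a basis. Put $m:=m_{i,s}$ if $s<q-1$ and $m:=1$ if $s=q-1$. The coefficient of $\eps_J$ in $\rho_i(z)$ is then an element of $B_i$ of the form $(u/v)mw_J$, where $u,v\in A_i$ are coprime.

Each prime of height one in $B_i$ lies over a prime of height one in $A_i$. Hence $u$ and $v$ remain coprime in $B_i$, and $v$ divides the monomial $mw_J$. The primes $f_jB_i$ lie over $d_iA_i$ and the primes $g_jB_i$ lie over $d_c^*A_i$. So if $v$ is not constant, then either $i>0$ and $d_i$ divides $v$, or $c>0$ and $d_c^*$ divides $v$. Consequently $f_{c+1}^{q-1}$ or $g_c^{q-1}$ divides $mw_J$. This is impossible, since both variables occur in $mw_J$ with exponent less than $q-1$. Thus $v$ is constant, proving (b).
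\end{proof}

It remains to find a class which restricts to $m_{i,s}\eps_c$. Define $\theta_{i,s}\in H_1(M_s)$ by
$$\theta_{i,s}:=\begin{cases}\pi_s(m_{i,s}\eps_c)&\text{if }s<q-1,\\
[r_i]&\text{if }s=q-1\text{ and }i<n,\\
d_n[r_0^*]&\text{if }s=q-1\text{ and }i=n.\end{cases}$$

\begin{lemma}\label{theta-res}
We have $\rho_i(\theta_{i,s})=\pm m_{i,s}\eps_c$ and $\rho_j(\theta_{i,s})=0$ for $j<i$.
\end{lemma}
\begin{proof}
Suppose $s<q-1$. In $B$, the monomial $m_{i,s}$ annihilates the kernel of $B\to B_i$. Equation~\ref{eta-res} therefore gives $d_c^*m_{i,s}\eps_c=\pm m_{i,s}[r_c^*]$ in $H(S^U)$. Applying the $H(S^G)$-linear map $\pi_s$, we get
$$d_c^*\,\theta_{i,s}=\pm h_{i,s}[r_c^*].$$
For $j\leq i$ we have $\rho_j(d_c^*)\neq0$. Apply $\rho_j$, use Lemma~\ref{h-res} and Equation~\ref{eta-res}, and cancel $d_c^*$.

Suppose $s=q-1$. The case $i=n$ is clear. For $i<n$, the first assertion is part of Equation~\ref{eta-res}. For the second, let $j<i$ and compare degrees in $y$. The class $[r_i]$ has degree $q^i$. By Lemma~\ref{tor-upper}(b), applied with $j$ in place of $i$, its image under $\rho_j$ is an $A_j$-linear combination of the classes $w_l\eps_l$. Each of these has degree either at most $q^j$ or equal to $q^n$. A bihomogeneous element of $A_j$ has degree either zero or at least $q^n-q^{n-1}\geq q^i$. No product has degree $q^i$, so $\rho_j([r_i])=0$.
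\end{proof}

\begin{theorem}\label{tor-thm}
A basis for $H(M_s)$ is given by the classes
$$h_{i,s}\,\mu\,\eta_J\quad\text{and}\quad\theta_{i,s}\,\mu\,\eta_J,$$
where $0\leq i\leq n$, $\mu$ is a monomial in $d_1,\ldots,d_i,d_1^*,\ldots,d_{n-i}^*$, and $J\subseteq\{0,\ldots,n\}\setminus\{n-i\}$.
\end{theorem}
\begin{proof}
Let $N_i$ now denote the set of $z\in H(M_s)$ with $\rho_j(z)=0$ for all $j<i$. By Lemma~\ref{tor-upper}(a), $N_{n+1}=0$. By Lemmas~\ref{h-res} and \ref{theta-res} and Equation~\ref{eta-res}, the listed classes with index $i$ lie in $N_i$, and $\rho_i$ takes them to a basis for
$$\bigoplus_{J\subseteq\{0,\ldots,n\}}m_{i,s}w_JA_i\,\eps_J.$$
It is enough to show that this module contains $\rho_i(N_i)$. If $s<q-1$ or $i=0$, this is Lemma~\ref{tor-upper}(b).

Suppose $s=q-1$, $i>0$ and $z\in N_i$. The coefficient of $\eps_J$ in $\rho_i(z)$ is $uw_J$ for some $u\in A_i$. The map $B\to B_i/f_{c+1}B_i$ factors through $B_{i-1}$, and $\rho_{i-1}(z)=0$. Hence $f_{c+1}$ divides $uw_J$, and so it divides $u$. Therefore $u\in d_iA_i=m_{i,q-1}A_i$.
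\end{proof}

We can now list the relations. Those of the first kind are
\begin{equation}\label{rel1}
r_k=0\quad\text{and}\quad r_k^*=0\qquad(0<k<n),
\end{equation}
where we read $d_n$ as $\Delta^{q-1}$ and $d_n^*$ as $(\Delta^*)^{q-1}$ in Equation~\ref{r-def}.

For those of the second kind, let $0<i<n$ and $0<s<q-1$. Write $\varphi_c=\sum\varphi_{c,k}t^{q^k}$ and $\psi_c=\sum\psi_{c,l}t^{q^l}$. Multiplying the identity $e_c=0$ by $m_{i,s}$ and applying $\pi_s$ gives
\begin{equation}\label{rel2}
h_{i,s}\,\xi_{n-2i}^{q^{\min(i,n-i)}}=-\sum_{(k,l)\neq(c,i)}\pi_s(m_{i,s}\varphi_{c,k}\psi_{c,l})\,\xi_{k-l}^{q^{\min(k,l)}}.
\end{equation}
The class of this relation is $\theta_{i,s}$.

For those of the third kind, put $h_{i,0}:=d_{n-i}^*$ and consider the quadrics
\begin{align*}
&zz'&&\text{for $z,z'\in\ZZ$ with disjoint supports,}\\
&h_{i,s}h_{i,s'}-h_{i,s-1}h_{i,s'+1}&&\text{for $0<i<n$ and $0<s\leq s'<q-1$.}
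\end{align*}
Each of these quadrics $\omega$ is a semi-invariant. It vanishes on $L_0,\ldots,L_n$ by Lemmas~\ref{restriction} and \ref{h-res}. Theorem~\ref{vanishing} therefore gives a relation
\begin{equation}\label{rel3}
\omega=\sum_{|k|<n}F_{\omega,k}\,\xi_k\qquad\text{with }F_{\omega,k}\in R.
\end{equation}
In Equations~\ref{rel2} and \ref{rel3}, we write the coefficients on the right as bihomogeneous polynomials in the generators of Corollary~\ref{generation}. Any such choice will do.

\section{The Ring of Invariants}\label{sec: main}

We use $X$ and $Y$ to record the degrees in $x$ and $y$, and define
$$\Theta_i(X,Y):=\prod_{l=1}^i\frac{1-X^{q^n}Y^{q^{l-1}}}{1-X^{q^n-q^{n-l}}}.$$

\begin{theorem}\label{main_theorem}
Let $n\geq2$, let $q$ be any prime power and let $R=S^{\SL{n}}$.\\
(a) The $4n-1+(n-1)(q-2)$ invariants
$$\xi_{1-n},\ldots,\xi_{n-1},\qquad d_1,\ldots,d_{n-1},\Delta,\qquad d_1^*,\ldots,d_{n-1}^*,\Delta^*$$
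and $h_{i,s}$, for $0<i<n$ and $0<s<q-1$, form a minimal generating set for $R$.\\
(b) The ideal of relations is generated by Equations~\ref{rel1}, \ref{rel2} and \ref{rel3}.\\
(c) The bigraded Hilbert series of $M_s$ is
$$\frac{\displaystyle\sum_{i=0}^nX^{s\frac{q^n-q^{n-i}}{q-1}}\,Y^{(q-1-s)\frac{q^n-q^i}{q-1}}\,\bigl(1-X^{q^{n-i}}Y^{q^i}\bigr)\,\Theta_i(X,Y)\,\Theta_{n-i}(Y,X)}
{\displaystyle(1-XY)\prod_{k=1}^n(1-X^{q^k}Y)(1-XY^{q^k})},$$
and that of $R$ is the sum of these series over $1\leq s\leq q-1$.\\
(d) $R$ is a Gorenstein unique factorisation domain. For $q>2$ it is not a complete intersection.
\end{theorem}

\begin{proof}
The listed elements generate $R$ by Corollary~\ref{generation}. We show that none of them is a polynomial in the others.

For $0<i<n$, the generators with non-zero image under $\rho_i$ map bijectively to
$$d_1,\ldots,d_{i-1},\qquad d_1^*,\ldots,d_{c-1}^*\qquad\text{and}\qquad\Delta_i^k(\Delta_i^*)^{q-1-k}\quad(0\leq k\leq q-1).$$
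Since $d_1,\ldots,d_{i-1},\Delta_i,d_1^*,\ldots,d_{c-1}^*,\Delta_i^*$ are algebraically independent in $B_i$, none of these images is a polynomial in the others. This accounts for every element of $\ZZ$ except $\Delta$ and $\Delta^*$. For these two, use $\rho_n$ and $\rho_0$ in the same way.

The only generators of degree at most one in $y$ are $d_1,\ldots,d_{n-1},\Delta$ and $\xi_0,\ldots,\xi_{n-1}$. So if $\xi_k$ were redundant for some $k\geq0$, then $\xi_0,\ldots,\xi_{n-1}$ would be linearly dependent over $\field_q(x)$. But these are linear forms in $y$ whose determinant is $\det(x_j^{q^k})=\pm\Delta\neq0$. The argument for $k<0$ is symmetric. This proves (a).

For (b), let $T'$ be the polynomial algebra over $Q$ on the set $\ZZ$, and let $K$ be the kernel of $T'\to R$. Let $K'\subseteq K$ be generated by the stated relations together with $r_0$ and $r_0^*$. These last two only eliminate $\xi_n$ and $\xi_{-n}$, so it is enough to show that $K'=K$.

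The supports of the elements of $\ZZ$ are intervals, and intervals which meet pairwise have a common point. Hence, modulo the quadrics $\omega$, a monomial in $\ZZ$ is zero unless the supports of its factors have a common point. Such a monomial becomes standard after finitely many replacements of $h_{i,s}h_{i,s'}$ by $h_{i,s-1}h_{i,s'+1}$, since each replacement increases the sum of the squares of the second indices. The standard monomials are linearly independent in $R/\xi R$ by Corollary~\ref{generation}. Therefore
$$K=K'+(K\cap\xi T').$$
By Theorem~\ref{tor-thm}, $H_1(R)$ is generated as an $R$-module by the $[r_k]$ and $[r_k^*]$ with $0\leq k<n$ and the $\theta_{i,s}$ with $s<q-1$. Among these, $\theta_{n,s}=h_{n,s}[r_0^*]$ and $\theta_{0,s}=h_{0,s}[r_0]$ are redundant. All of the others are classes of elements of $K'$. Equation~\ref{tor-one} now gives $K\cap\xi T'\subseteq K'+\xi K$. Thus $K=K'+\xi K$, and $K=K'$ by the graded Nakayama lemma.

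For (c), the Euler characteristic of the Koszul complex shows that the Hilbert series of $M_s$, multiplied by the displayed denominator, is the alternating sum of the Hilbert series of the $H_k(M_s)$. We read this sum from Theorem~\ref{tor-thm}. The bidegree of $h_{i,s}$ is given by Equation~\ref{bidegree}, and that of $\theta_{i,s}$ exceeds it by $(q^{n-i},q^i)$. The classes $\eta_l$ have bidegrees $(q^n,q^k)$ for $0\leq k<i$ and $(q^k,q^n)$ for $0\leq k<n-i$. Together with the monomials $\mu$, they contribute $\Theta_i(X,Y)\Theta_{n-i}(Y,X)$.

For (d), $R$ is a direct summand of the Cohen-Macaulay $S^G$-module $S^U$, so it is Cohen-Macaulay. The group $\SL{n}$ is generated by elements of order $p$, so it has no non-trivial homomorphism to $\field_q^\times$. Hence $R$ is a unique factorisation domain, see \cite[\S 3.9]{benson}. It is therefore Gorenstein by Murthy's theorem, see \cite[Corollary 3.3.19]{bruns+herzog}.

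By (a), every relation lies in the square of the ideal generated by the variables. Relations with linearly independent quadratic parts therefore belong to a minimal set of relations. This applies to Equation~\ref{rel3} for the various products $\omega=zz'$. There are $n(n+1)/2$ such products of two Dickson invariants, and there are the $2(n-1)(q-2)$ products $\Delta h_{i,s}$ and $\Delta^*h_{i,s}$. Since $n(n+1)/2\geq 2n-1$, for $q>2$ their number exceeds the codimension $2n-1+(n-1)(q-2)$.
\end{proof}

\begin{example}
For $\mathrm{SL}_2(\field_3)$ there are eight generators, in agreement with \cite{chen}. With $X=Y$ and $z=X^2$, part (c) gives the Hilbert series
$$\frac{1+2z^2+2z^3+2z^4+z^6}{(1-z)(1-z^2)^2(1-z^3)}.$$
\end{example}

\begin{remark}
Every group between $\SL{n}$ and $\gl{n}$ has the form $\{\gamma\mid\det(\gamma)^r=1\}$ for a divisor $r$ of $q-1$. Its ring of invariants is the sum of the $M_s$ with $r$ dividing $s$. By Theorem~\ref{semi-thm} and the proof of part (a), a minimal generating set is obtained by replacing $\Delta$ and $\Delta^*$ with their $r$-th powers and keeping only those $h_{i,s}$ for which $r$ divides $s$. For $r=q-1$, this recovers the generating set of Chen and Wehlau \cite{chen+wehlau}.
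\end{remark}

\begin{cor}
At least $(n-1)(q-2)$ elements are needed to generate $R$ as an algebra over the Steenrod algebra.
\end{cor}
\begin{proof}
Let $0<i<n$ and $0<s<q-1$. For $F\in R$, write $\rho_i(F)$ as a polynomial in $d_1,\ldots,d_{i-1},\Delta_i,d_1^*,\ldots,d_{c-1}^*,\Delta_i^*$, and let $\ell_{i,s}(F)$ denote the coefficient of $m_{i,s}$. By the proof of part (a), these linear functionals vanish on $R_+^2$ and are dual to the $h_{i,s}$.

We claim that they also vanish on $\PP^k(F)$ for $k>0$. The operations preserve each $M_{s'}$, and $\ell_{i,s}$ vanishes on $M_{s'}$ for $s'\neq s$. So we may assume that $F\in M_s$ is homogeneous and that $\PP^k(F)$ has the same degree as $m_{i,s}$. Then $F$ has smaller degree, so $\rho_i(F)=0$ by Lemma~\ref{upper}. Hence $\rho_i(\PP^k(F))=0$, proving the claim.

Any set of generators over the Steenrod algebra spans $R_+$ modulo $R_+^2$ and the images of the $\PP^k$ with $k>0$. We have shown that this quotient has dimension at least $(n-1)(q-2)$.
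\end{proof}

\begin{cor}
For $q$ odd, the ring of invariants of $G_2(q)$ on its seven dimensional representation needs at least $2q+8$ generators.
\end{cor}
\begin{proof}
There is a non-singular vector $v$ whose stabiliser is $\SL{3}$, acting on $v^\perp$ as the sum of its defining representation and the dual, see \cite[\S 4.3]{wilson}. By Lemma~\ref{etale}, the quotients by $G_2(q)$ and by $\SL{3}$ have tangent spaces of the same dimension at the images of $v$. Translation by $v$ commutes with $\SL{3}$, so this is also the dimension of the tangent space of the second quotient at the origin. The coordinate ring of that quotient is a polynomial ring in one variable over $R$, with $n=3$. By Theorem~\ref{main_theorem}(a), the dimension is $(2q+7)+1$.
\end{proof}

\end{document}
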